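\documentclass[a4paper,envcountsame]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\spf}{\mathrm{sf}}

\begin{document}

\title{Bipartite Contraction with costs and counting in single-exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\textsc{Bipartite Contraction} asks for at most $k$ edges whose contraction makes a graph bipartite. Guillemot and Marx decided it in randomized time $2^{O(k^2)}nm$. We solve its optimization and counting versions in deterministic time $2^{O(k)}(n+m)\log n$. In this time we can minimize any monotone cost that is summed over the contracted vertex sets, even if it is given by an oracle. We can also count the solutions of minimum size and optimize arbitrary edge weights over them. Without monotonicity, the running time grows by a factor $n^2$ for each contraction allowed beyond the minimum. Some such loss is unavoidable, as the problem becomes W[1]-hard once certain edges may not be contracted. The main tool is a percolation argument which shows, in particular, that each vertex lies in only $2^{O(k)}$ contracted sets of minimum solutions.
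\end{abstract}

\section{Introduction}

Many parameterized problems ask whether $k$ local changes suffice to give a graph a prescribed property. When the property is bipartiteness and the changes are deletions, we get \textsc{Odd Cycle Transversal} and \textsc{Edge Bipartization}. Both can be solved with single-exponential dependence on $k$ \cite{RSV,GGHNW}, even in time linear in the size of the graph \cite{IOY,RS}.

Contractions are harder to handle, because a few of them can remove many edges. Heggernes et al.~\cite{HHLP} proved that \textsc{Bipartite Contraction} is fixed-parameter tractable, and Marx, O'Sullivan and Razgon \cite{MOR} gave another proof by treewidth reduction. The closest earlier result is due to Guillemot and Marx \cite{GM}. They obtained running time $2^{O(k^2)}nm$ with randomization and $2^{O(k^2)}n^{O(1)}$ without, and suggested that $2^{O(k)}n^{O(1)}$ should be possible. Their algorithm ends with a minimum cut computation. It thus finds one small solution, and offers no way to count solutions or to choose among them by a second criterion.

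We treat these more general tasks. A \emph{solution} is a set $F\subseteq E(G)$ such that $G/F$ is bipartite, and $\opt(G)$ is the least size of a solution. The \emph{witness sets} of an edge set $F$ are the vertex sets of the components of the graph formed by $F$. A \emph{cost function} $c$ assigns a real number to every connected vertex set, and we put
\[
\cost(F)=\sum_{S\text{ witness set of }F}c(S).
\]
An evaluation of $c$, or an arithmetic operation on costs, counts as one step. We call $c$ \emph{monotone} if $F\subseteq F'$ implies $\cost(F)\le\cost(F')$. Examples are $|S|-1$, the number of pairs in $S$, and the total weight of the vertices or of the edges of $G[S]$, for nonnegative weights. Any constraint on witness sets that passes to subsets, such as a capacity or a list of pairs that must stay apart, can be imposed by charging a large multiple of $|S|$ for a violation.

\begin{theorem}\label{thm:main}
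Given a graph $G$ and an integer $k$, one can test whether $\opt(G)\le k$ in time $T=2^{O(k)}(n+m)\log n$. If so, one can
\begin{enumerate}
\item[(i)] find a cheapest solution with at most $k$ edges, for any monotone cost function, in time $T$;
\item[(ii)] do the same for an arbitrary cost function in time $n^{2(k-\opt(G))}\cdot T$;
\item[(iii)] count the solutions with $\opt(G)$ edges in time $T$.
\end{enumerate}
All the algorithms are deterministic.
\end{theorem}

The first assertion already improves both factors in the bound of \cite{GM}. The exponent $O(k)$ is optimal under the Exponential Time Hypothesis, since \textsc{Edge Bipartization} reduces to our problem with the same $k$ \cite{HHLP}. If we take $k=\opt(G)$ in (ii) and let $c(S)$ be the weight of a minimum spanning tree of $G[S]$, we find a lightest solution of minimum size in time $T$. For larger $k$, this cost function shows that (i) fails without monotonicity unless $\mathrm{FPT}=\mathrm{W}[1]$, even for edge weights $0$ and $1$.

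\begin{theorem}\label{thm:hard}
Given $G$, $k$ and a set of forbidden edges, it is \textup{W[1]}-hard with parameter $k$ to decide whether some solution with at most $k$ edges contains no forbidden edge.
\end{theorem}

We use dynamic programming over a decomposition with separators of size $O(k)$. As the cost is a black box, a state has to record explicitly the unfinished witness sets that meet the separator. Even the partitions that they induce on the separator could, a priori, number $k^{\Theta(k)}$. Our main technical result is that only $2^{O(k)}$ explicit states are needed. Its proof combines a red--blue symmetry argument with two known ideas. One is the random sampling of important separators \cite{MR}, done by marking vertices as in \cite{CLL26}. The other is a percolation lemma of Easo, Severo and Tassion \cite{EST}.

Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:cut} translates solutions into cuts. The bound on the number of states is proved in Section~\ref{sec:count}. Section~\ref{sec:decomp} constructs the decomposition, and Section~\ref{sec:dp} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}, and Section~\ref{sec:concl} lists open questions.

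\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $G$ has $n\ge2$ vertices and $m$ edges. We write $N(A)$ and $N[A]$ for the open and closed neighborhoods of a vertex set $A$. For an edge set $F$, the graph $G[F]$ consists of $F$ and its set $V(F)$ of endpoints. The \emph{rank} $r(F)$ is the size of a spanning forest of $G[F]$, so $|V(F)|\le2r(F)$.

Let $H$ be a graph and $U\subseteq V(H)$. The \emph{sides} of $U$ are $U$ and its complement, and the \emph{cut} $\delta(U)$ is the set of edges between them. The \emph{boundary} $\partial U=V(\delta(U))$ contains both ends of each cut edge, and $g(U)=|\partial U|$ is the \emph{order} of $U$. A vertex $v$ is in $\partial U$ exactly when $N[v]$ meets both sides. Thus $g$ is the cut function of a hypergraph, and it is symmetric and submodular. The same is true of $U\mapsto|\partial U\cap S|$ for any fixed $S$.

For $W\subseteq V(H)$, we call $U$ \emph{$W$-anchored} if every component of $H[U]$ and of $H\setminus U$ meets $W$. The \emph{rooted part} $\rho_W(U)$ is the set of edges in those components of $H[\delta(U)]$ that meet $W$.

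The first tool is the branching argument for important separators \cite{M06,CLL}, stated for submodular functions.

\begin{lemma}\label{lem:push}
Let $J$ be a graph, $Y_0\subseteq V(J)$, and $\phi$ an integer-valued submodular function on the subsets of $V(J)$ with $\phi(Y)\ge|(Y_0\cup N_J(Y))\setminus Y|$. Call $Y$ \emph{attached} if every component of $J[Y]$ meets $Y_0$. For each integer $p\ge0$ there is a family of at most $4^p$ sets such that every attached $Y$ with $\phi(Y)\le p$ is contained in a member $Y^*$ with $\phi(Y^*)\le\phi(Y)$.
\end{lemma}

\begin{proof}
We keep disjoint sets $\mathit{In}$ and $\mathit{Out}$, initially empty. Let $Y^*$ be the unique maximal minimizer of $\phi$ among the sets that contain $\mathit{In}$ and avoid $\mathit{Out}$. Stop if $\phi(Y^*)>p$. If $Y_0\cup N_J(Y^*)\subseteq Y^*\cup\mathit{Out}$, output $Y^*$ and stop. Otherwise take a vertex $y$ violating this inclusion, set $\mathit{In}:=Y^*$, and branch by adding $y$ to $\mathit{In}$ or to $\mathit{Out}$. The first branch increases $\phi(Y^*)$. The second preserves it and increases $|\mathit{Out}|$, which never exceeds $\phi(Y^*)$. So outputs occur at depth at most $2p$.

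Given $Y$, we follow one path of the search tree, maintaining a set $Y'\supseteq Y$ with $\phi(Y')\le\phi(Y)$ that contains $\mathit{In}$ and avoids $\mathit{Out}$. Since $\phi(Y'\cap Y^*)\ge\phi(Y^*)$, submodularity lets us replace $Y'$ by $Y'\cup Y^*$. We then take the branch that agrees with $Y'$. The path ends with an output $Y^*$ such that $\phi(Y^*)\le\phi(Y)$. As $Y$ is attached and avoids $\mathit{Out}$, it lies in $Y^*$. \qed
\end{proof}

The second tool is a lemma of Easo, Severo and Tassion \cite{EST}. We repeat their argument, since we need it for equivalence relations. It uses Harris' inequality \cite{Harris}: decreasing events are positively correlated under a product measure on totally ordered sets. We write $u\sim L$ if $u\sim v$ for some $v\in L$.

\begin{lemma}\label{lem:est}
Let $\Gamma$ be a connected graph and $L\subseteq V(\Gamma)$. Let $\sim$ be a random equivalence relation on $V(\Gamma)$ such that the events $x\sim y$ are decreasing in such a product space. Suppose that $\Pr[x\sim y]\ge\frac12$ for every edge $xy$ and $\Pr[u\sim L]\ge\frac14$ for every vertex $u$. Then $L$ lies in a single class with probability at least $2^{-35|L|}$.
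\end{lemma}

\begin{proof}
Take a maximal sequence $x_1,\dots,x_N$ such that $\frac1{16}\le\Pr[x_i\sim X_{i-1}]\le\frac18$ for $i\ge2$, where $X_i=\{x_1,\dots,x_i\}$. Then $\Pr[u\sim X_N]>\frac18$ for all $u$. Otherwise, the first vertex violating this on a path from $x_1$ to $u$ would extend the sequence, by Harris' inequality. Each of the $N$ events ``$x_i\sim L$ but not $x_i\sim X_{i-1}$'' has probability at least $\frac18$, and at most $|L|$ of them hold simultaneously. Hence $N\le8|L|$. By Harris' inequality, with probability at least $16^{-N}8^{-|L|}$ we have $x_i\sim X_{i-1}$ for all $i\ge2$ and $v\sim X_N$ for all $v\in L$. \qed
\end{proof}

\section{From contractions to cuts}\label{sec:cut}

Assume $k\ge1$. If $F$ is a solution, then $G\setminus V(F)$ is bipartite. By \cite{IOY}, in time $2^{O(k)}(n+m)$ we either find a set $X$ of at most $2k$ vertices such that $G\setminus X$ is bipartite, or learn that none exists and so $\opt(G)>k$.

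We apply the construction of Reed, Smith and Vetta \cite{RSV}, as in \cite{GM}. Fix a proper coloring $\beta$ of $G\setminus X$ with colors $1,2$. Replace each $x\in X$ by copies $x_1,x_2$ with $\beta(x_i)=i$, and reattach each edge incident to $X$ to copies of its ends so that $\beta$ remains proper. Call the resulting graph $G'$ and the set of copies $X'$. We identify $E(G')$ with $E(G)$. Cuts are taken in $G'$, whereas ranks and costs are always measured in $G$. A set $U\subseteq V(G')$ is \emph{valid} if it contains exactly one copy of each $x\in X$. The next lemma is a form of the rank characterization from \cite{MOR,GM}.

\begin{lemma}\label{lem:equiv}
If $U$ is valid, then every spanning forest of $G[\delta(U)]$ is a solution. If $F$ is a solution, then the valid sets $U$ such that $\delta(U)$ has the same witness sets as $F$ are in bijection with the proper $2$-colorings of $G/F$, and they satisfy $F\subseteq\delta(U)$.
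\end{lemma}

\begin{proof}
Given any $\chi\colon V(G)\to\{1,2\}$, give both copies of $x$ the color $\chi(x)$, and let $U$ be the set of vertices of $G'$ on which $\chi=\beta$. This is a bijection between colorings and valid sets, and $\delta(U)$ is the set of edges monochromatic under $\chi$. Contracting the components formed by these edges turns $\chi$ into a proper coloring. Conversely, the proper colorings of $G/F$ lift precisely to the colorings of $G$ whose monochromatic edges are the edges inside the witness sets of $F$. \qed
\end{proof}

So we have to find a valid $U$ with $r(\delta(U))\le k$ that minimizes $\cost(\delta(U))$. Such a set has order at most $4k$. An \emph{island} of $U$ is a component of $G'[U]$ or of $G'\setminus U$ that avoids $X'$ and is incident to a cut edge.

\begin{lemma}\label{lem:island}
If a valid set $U$ has $s$ islands, then there is a valid set $U'$ with $\delta(U')\subseteq\delta(U)$ and $r(\delta(U'))\le r(\delta(U))-s/2$.
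\end{lemma}

\begin{proof}
One side contains at least $s/2$ islands; move them to the other side. This removes the cut edges incident to them and creates no new ones. Choose one removed edge at each moved island. Its end in the island is outside $X'$, and is incident neither to another chosen edge nor to an edge of $\delta(U')$. Hence each chosen edge adds one to the rank. \qed
\end{proof}

If $W\supseteq X'$ meets every island of $U$, then the components of $G'$ that avoid $W$ contain no cut edge, and $U$ is $W$-anchored in the rest of $G'$.

\section{Bounding the number of rooted parts}\label{sec:count}

There can be $n^{\Omega(p)}$ anchored sets of order $p$, as is seen from long parallel paths between two vertices of $W$. Their rooted parts are far fewer.

\begin{theorem}\label{thm:count}
Let $H$ be a graph and $W$ a set of at most $p$ vertices. The $W$-anchored sets of order at most $p$ have $2^{O(p)}$ distinct rooted parts.
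\end{theorem}

Let $\mathcal U$ contain one such set for each rooted part. We may assume $\mathcal U\ne\emptyset$, so every component of $H$ meets $W$. We define a random experiment that selects some members of $\mathcal U$, and show that each member has a fair chance of being selected together with only few others.

\subsection{The experiment}

Call a set $D$ \emph{$T$-tight} if $g(D\setminus Y)>g(D)$ for every nonempty $Y\subseteq D\setminus T$. Tightness is preserved when $T$ grows. If $D$ is $T$-tight and $D\cap T\subseteq D'$, then submodularity gives $g(D'\cup D)\le g(D')$, with strict inequality unless $D\subseteq D'$. Applying this twice, starting from $D'=(D_1\cup D_2)\setminus Y$, shows that the union of two $T$-tight sets $D_1,D_2$ is $T$-tight.

For $U\in\mathcal U$, let $Z_U=W\cup V(\rho_W(U))$. Every component of $H[Z_U]$ meets $W$, and $\rho_W(U)$ is determined by $Z_U$ and $U\cap Z_U$. Let $D^1_U$ be an inclusion-wise minimal minimizer of $g$ among the sets $D$ with $U\cap Z_U\subseteq D\subseteq U$. Define $D^2_U$ likewise from the complement of $U$. These two sets are disjoint and $Z_U$-tight, they cover $Z_U$, and they have order at most $p$. Put
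\[
Q_U=Z_U\cup\partial D^1_U\cup\partial D^2_U ,
\]
so that $|Z_U|\le2p$ and $|Q_U\setminus Z_U|\le2p$.

Color each vertex blue, gray or red uniformly at random, and \emph{mark} it with probability $\varepsilon=2^{-39}$, all choices being independent. We say that $U$ is \emph{alive} if $Z_U$ is red, $Q_U\setminus Z_U$ is gray, and all of $Q_U$ is marked.

\begin{lemma}\label{lem:few}
For every $U\in\mathcal U$, with probability at least $2^{-O(p)}$ the set $U$ is alive and at most $9^p$ members of $\mathcal U$ are alive.
\end{lemma}

No outcome belongs to more than $9^p$ of these events. Summing their probabilities gives $|\mathcal U|\cdot2^{-O(p)}\le9^p$, which proves Theorem~\ref{thm:count}.

\subsection{Proof of Lemma~\ref{lem:few}}

Fix $U$, and write $Z=Z_U$ and $Q=Q_U$. Let $H'$ be $H$ without the edges that have both ends in $Q$. Let $P\subseteq V(H)\setminus Z$ be a smallest set meeting all paths from $Z$ to $Q\setminus Z$ in $H'$. It may intersect $Q$, so $|P|\le2p$. Let $K$ be the set of vertices reachable from $Z$ in $H'\setminus P$, and let $\Gamma=H'[K\cup P]$. We have $K\cap Q=Z$ and $N_{H'}(K)=P$, and moreover:
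\begin{enumerate}
\item[(a)] Every component of $\Gamma$ meets $Z$, and every edge of $\Gamma$ has an end outside $Q$.
\item[(b)] Every edge of $H$ incident to $K\setminus Z$ belongs to $\Gamma$.
\item[(c)] If $R\subseteq V(\Gamma)\setminus N_\Gamma[Z]$, then $|R\cap P|\le|N_\Gamma(R)|$.
\end{enumerate}
For (c), note that a path from $Z$ in $H'$ stays in $\Gamma$ up to its first vertex in $P$. Hence $(P\setminus R)\cup N_\Gamma(R)$ was also a candidate for $P$.

From now on we condition on the event that $U$ is alive and $P$ is gray. This event has probability at least $(\varepsilon/3)^{6p}$, and the choices that it does not fix remain independent. Let $T_r$ be the set of vertices reachable from $Z$ by paths whose vertices outside $Z$ are red. Define $T_b$ likewise with blue, and let $T=T_r\cup T_b\supseteq Z$. The set $N_H(K)\subseteq P\cup(Q\setminus Z)$ is gray, so $T\subseteq K$.

Call $U'\in\mathcal U$ \emph{active} if $Z_{U'}$ is red, all vertices of $Q_{U'}$ are marked and not blue, and $Z\subseteq D^1_{U'}\cup D^2_{U'}$. Every alive $U'$ is active. Indeed, each vertex of $Z$ is reached from $W$ by a red path, and the first vertex of such a path outside $D^1_{U'}\cup D^2_{U'}$ would be in $Q_{U'}\setminus Z_{U'}$ and hence gray. Note also that $Z_{U'}\subseteq T_r$ whenever $U'$ is active.

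For vertices $x,y$ of $\Gamma$, write $x\sim y$ if they are in the same component of $\Gamma$ and no set $D^i_{U'}$ with $U'$ active contains exactly one of them. The events $x\sim y$ are decreasing for the orders blue $<$ gray $<$ red and unmarked $<$ marked. If an edge $xy$ of $\Gamma$ has an unmarked end, then $x\sim y$. By (a), this has probability at least $1-\varepsilon$. We now verify the remaining hypothesis of Lemma~\ref{lem:est}.

\begin{quote}
\emph{Claim.} $\Pr[u\sim Z]\ge\frac14$ for every $u\in V(\Gamma)$.
\end{quote}

Let $D^*$ be the union of all $T$-tight sets that avoid $u$ and have a fully marked boundary. Then $D^*$ is $T$-tight and $\partial D^*$ is marked. Let $A$ be the component of $u$ in $H\setminus D^*$, so that $\partial A\subseteq\partial D^*$. Let $A_0$ be the component of $u$ in $\Gamma\setminus(\partial A\setminus Q)$, or the empty set if $u\in\partial A\setminus Q$. By (a) we have $A_0\subseteq A$.

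\smallskip\noindent\emph{Step 1: if $A_0$ meets $T_b$, then $u\sim Z$.}
Let $a\in A_0\cap T_b$. There is a path from some $z\in Z$ to $a$ whose vertices other than $z$ are blue. By (b) it lies in $\Gamma$, so $u$ and $z$ are in the same component of $\Gamma$. Let $U'$ be active, and let $D$ be the one of $D^1_{U'},D^2_{U'}$ that contains $z$. As $\partial D$ has no blue vertex, $a\in D$, and so $D\not\subseteq D^*$. But $D$ is $T$-tight and $\partial D$ is marked. Therefore $u\in D$, which proves $u\sim z$.

Exchanging red and blue outside $Z$ preserves the conditional distribution. It swaps $T_r$ with $T_b$ and leaves $T$ and $A_0$ unchanged. Hence
\[
\Pr[u\sim Z]\ge\Pr[A_0\cap T_b\ne\emptyset]\ge\tfrac12\Pr[A_0\cap T\ne\emptyset].
\]
We now fix all colors, and thereby $T$. It suffices to show that $A_0\cap T=\emptyset$ has probability at most $\frac12$ over the marks.

\smallskip\noindent\emph{Step 2: $g(A\cup Y)>g(A)$ for every nonempty $Y$ disjoint from $A\cup T$.}
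Submodularity, applied to $A\cup Y$ and the complement of $D^*$, gives
\[
g(A\cup Y)\ \ge\ g\bigl(A\cup(Y\setminus D^*)\bigr)+g(D^*\setminus Y)-g(D^*).
\]
Since $N(A)\subseteq D^*$, the first term on the right is at least $g(A)$. If $Y$ meets $D^*$, tightness finishes the argument. Otherwise $Y$ is disjoint from $N[A]$. Some edge leaves $Y$, because $Y$ avoids $W$. Its end in $Y$ shows that $\partial(A\cup Y)$ properly contains $\partial A$.

\smallskip\noindent\emph{Step 3: a union bound.}
The event $A_0=\emptyset$ has probability at most $\varepsilon$. Suppose that $A_0$ is nonempty and avoids $T$. As $Z\subseteq Q\cap T$, it also avoids $N_\Gamma[Z]$. Let $b=|N_\Gamma(A_0)|$. By (a) we have $b\ge1$, and by definition $N_\Gamma(A_0)\subseteq\partial A\setminus Q$.

Apply Lemma~\ref{lem:push} to $J=\Gamma\setminus(T\cup N_\Gamma[Z])$, with $Y_0=\{u\}$ and $\phi(Y)=|N_\Gamma[Y]\cup\{u\}|-|Y|$. We get a set $R$ with $A_0\subseteq R\subseteq V(J)$ and $|N_\Gamma(R)|\le b$. It comes from a family of at most $4^b$ sets that does not depend on the marks. Put
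\[
I=R\setminus(P\cup\{u\}),\qquad S=N_\Gamma[R]\setminus I,\qquad M=\partial A\cap N_\Gamma[R],\qquad j=|M|.
\]
By (c), $|S|\le2b+1$ and $|Q\cap N_\Gamma[R]|\le2b$. Since $M\supseteq N_\Gamma(A_0)$, we have $b\le j$ and
\[
|M\setminus Q|\ge\max(b,\,j-2b)\ge j/3 .
\]

We count the possibilities for $M$. By (b), $N_H(I)\subseteq S$. Record two bits for each $v\in S$: whether $v\in A$, and whether $v$ has a neighbor outside $I$ on the other side of $A$. These bits determine the set $M(Y)=\partial((A\setminus I)\cup Y)\cap N_\Gamma[R]$ for every $Y\subseteq I$. Furthermore, $g((A\setminus I)\cup Y)-|M(Y)|$ does not depend on $Y$.

Apply Lemma~\ref{lem:push} again, now to $H[I]$, with $Y_0=I\cap N_H(A\cap S)$ and $\phi(Y)=|M(Y)|$. The set $A\cap I$ is attached, because $A$ is connected and contains $u\notin I$. It has value $j$, and by Step~2 all its proper supersets in $I$ have larger value. So it is itself one of the at most $4^j$ members of the family.

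Thus, for each $j$, the set $M=M(A\cap I)$ belongs to a list, independent of the marks, of at most $\sum_{b=1}^j4^b\,4^{2b+1}\,4^j\le2^{10j}$ sets, each with at least $j/3$ vertices outside $Q$. All of $M$ is marked. Hence
\[
\Pr[A_0\cap T=\emptyset]\le\varepsilon+\sum_{j\ge1}2^{10j}\varepsilon^{j/3}=\varepsilon+\tfrac17<\tfrac12 ,
\]
and the claim follows.

\smallskip
We apply Lemma~\ref{lem:est} to each component $\Gamma_i$ of $\Gamma$, with $L_i=(Z\cup P)\cap V(\Gamma_i)$. By Harris' inequality, with probability at least $2^{-140p}$ each $L_i$ lies in a single class. Suppose that this happens, and let $U'$ be alive.

Each $L_i$ meets $Z$. It is therefore contained in $D^1_{U'}$ or in $D^2_{U'}$, and so in one side of $U'$. The set $V(\Gamma_i)\setminus L_i$ avoids $W$, and by (b) its neighborhood in $H$ lies in $L_i$. As $U'$ is anchored, all of $\Gamma_i$ is on that same side. So no edge of $\Gamma$ is cut by $U'$, and (b) shows that $\partial U'$ avoids $K\setminus Z$. Since $Z_{U'}\subseteq T_r\subseteq K$ and $Z_{U'}\subseteq W\cup\partial U'$, we get $Z_{U'}\subseteq Z$. This leaves at most $3^{|Z|}\le9^p$ choices for the pair $(Z_{U'},U'\cap Z_{U'})$, and hence for $U'$. \qed

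\begin{corollary}
Each vertex $v$ of $G$ lies in only $2^{O(\opt(G))}$ sets that are witness sets of solutions of minimum size.
\end{corollary}

\begin{proof}
Take $k=\opt(G)$, and let $W$ consist of $X'$ and, if $v\notin X$, of $v$. By Lemma~\ref{lem:island}, a valid set $U$ whose cut has rank $k$ has no islands. The witness set of $\delta(U)$ containing $v$ is determined by $\rho_W(U)$. Now apply Lemma~\ref{lem:equiv}, and Theorem~\ref{thm:count} in the components of $G'$ that meet $W$. \qed
\end{proof}

\section{Decomposing the graph}\label{sec:decomp}

We need a decomposition in which anchored sets have few traces on each bag. Ours is a relaxed form of the unbreakable decompositions of Cygan et al.~\cite{CLPPS,CKL}. For edge cuts, those were recently computed in single-exponential time by Kumabe \cite{Kumabe} and by Anand, Kipouridis and W\k{e}grzycki \cite{AKW}, the latter also using important separators. A cut of rank $k$ can have $\Theta(k^2)$ edges, so these results do not suffice here. The exchange step below is the one used for lean decompositions \cite{BD}, and balancing by a sample from a spanning tree goes back to Reed \cite{Reed}. We write $\|H\|=|V(H)|+|E(H)|$.

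\begin{lemma}\label{lem:bag}
Let $H$ be a connected graph, $p\ge1$, and $W\subseteq V(H)$ with $|W|\le4p$. In time $2^{O(p)}\|H\|$ we can compute a set $B\supseteq W$ and a list $\mathcal L$ of $2^{O(p)}$ subsets of $B$ such that $U\cap B\in\mathcal L$ for every $W$-anchored $U$ of order at most $p$, and $\min(|L|,|B\setminus L|)\le5p$ for all $L\in\mathcal L$. In addition, we can ensure whichever one of the following we choose:
\begin{enumerate}
\item[(1)] every component $C$ of $H\setminus B$ has $|N(C)|\le|W|+p$ and $|C|\le\frac34|V(H)|$;
\item[(2)] every component $C$ of $H\setminus B$ has $|N(C)|\le|W|/2+p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=|V(H)|$. List the vertices in the preorder of a spanning tree, and obtain $W^+$ by adding every $\lceil h/(6p)\rceil$-th vertex to $W$. Then $|W^+|\le10p$. For each $L\subseteq W^+$, apply Lemma~\ref{lem:push} to $H\setminus W^+$ with $Y_0=N(L)\setminus W^+$ and $\phi(Y)=g(L\cup Y)$, and collect the sets $L\cup Y^*$. Each minimization is a hypergraph cut computation with at most $p+1$ augmenting paths. So we get $2^{O(p)}$ sets of order at most $p$ within the stated time.

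Let $U$ be anchored of order at most $p$. Its two sides are contained in collected sets $A_1,A_2$ with $A_1\cap A_2\cap W^+=\emptyset$. One of them has at most $|W|/2$ vertices of $W$. Each $A_i$ cuts at most $p$ tree edges, so membership in $A_i$ changes at most $2p$ times along the preorder. Hence $A_1\cap A_2$ consists of at most $3p$ intervals, each with at most $h/(6p)$ vertices, and so one of $A_1,A_2$ has at most $\frac34h$ vertices. Let $\mathcal A$ consist of the collected sets with at most $\frac34h$ vertices in case (1), and of those with at most $|W|/2$ vertices of $W$ in case (2). In both cases, one side of $U$ lies in a member of $\mathcal A$.

Starting with $B_0=V(H)$, we maintain a set $B_0$ such that every component of $H\setminus B_0$ has at most $p$ neighbors and lies in a member of $\mathcal A$. Suppose that $|B_0\cap N[A]|>p$ for some $A\in\mathcal A$. In $H[N[A]]$, take a smallest vertex set $S$ meeting all paths from $B_0\cap N[A]$ to $N(A)$. Then $|S|\le|N(A)|\le p$. Let $A'$ be the set of vertices reachable from $(B_0\cap N[A])\setminus S$ in $H[N[A]]\setminus S$, so that $A'\subseteq A$ and $N(A')\subseteq S$. We replace $B_0$ by $(B_0\setminus A')\cup S$. This changes $B_0$ only inside $N[A]$, and leaves at most $p$ of its vertices there.

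The new components inside $A'$ satisfy the invariant. Any other new component $C'$ lies in an old component $C$, and $N(C')\subseteq(N(C)\setminus A')\cup(S\cap C)$. By Menger's theorem there are $|S|$ disjoint paths from the old $B_0$ to $S$ that lie in $A'$ except for their last vertices. Each path ending in $C$ passes through $N(C)\cap A'$. Thus $|S\cap C|\le|N(C)\cap A'|$, and $|N(C')|\le|N(C)|\le p$.

After one pass through $\mathcal A$, at most $p|\mathcal A|$ vertices of $B_0$ remain in $\bigcup_{A\in\mathcal A}N[A]$. Each further replacement decreases this number. So after $2^{O(p)}$ replacements we have $|B_0\cap A|\le p$ for all $A\in\mathcal A$. Put $B=B_0\cup W$, and let $\mathcal L$ consist of all subsets of the sets $A\cap B$ and their complements in $B$. A component of $H\setminus B$ lies in a component $C$ of $H\setminus B_0$ and has its neighbors in $N(C)\cup(W\cap C)$. This gives (1) or (2). \qed
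\end{proof}

Now let $p=6k$ and $X'\subseteq W\subseteq V(G')$ with $|W|\le p$. We build a rooted tree whose nodes $t$ carry a graph $H_t$, sets $W_t\subseteq B_t\subseteq V(H_t)$, and a list $\mathcal L_t$. At the root, $H_t$ is the union of the components of $G'$ that meet $W$, and $W_t=B_t=W$. Its list consists of the valid subsets of $W$.

A node $t$ has one child $s$ for each component $C$ of $H_t\setminus B_t$. The connected graph $H_s$ consists of the edges incident to $C$, and $W_s=N(C)$. If $|C|<18p$, we let $B_s=V(H_s)$ and list all its subsets. Otherwise we apply Lemma~\ref{lem:bag} to $H_s$ and $W_s$, choosing (1) at odd depths and (2) at even depths.

By induction, $|W_s|\le3p$ at odd depths and $|W_s|\le4p$ at even depths. Each use of (1) produces components of size at most $\frac34(|C|+3p)\le\frac78|C|$, so the depth is $O(\log n)$. The graphs at any one depth are edge-disjoint. Hence $\sum_t\|H_t\|=O((n+m)\log n)$, and the construction takes time $2^{O(k)}(n+m)\log n$.

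If $U$ is $W$-anchored in the root graph, then its restriction $U\cap V(H_t)$ is $W_t$-anchored in $H_t$, since a path from $V(H_t)$ to $W$ stays in $H_t$ until it meets $W_t$. If $U$ is also valid and its cut has rank at most $k$, then $U\cap B_t\in\mathcal L_t$ for all $t$.

\section{Optimizing and counting}\label{sec:dp}

For $U\subseteq V(H_t)$, let $\delta_t(U)$ be its cut in $H_t$, let $\rho_t(U)$ be its rooted part with respect to $W_t$, and let $\gamma_t(U)=\delta_t(U)\setminus\rho_t(U)$. The \emph{type} of $U$ at $t$ is
\[
\bigl(U\cap W_t,\ \rho_t(U),\ r(\gamma_t(U))\bigr).
\]
The vertices of $V(H_t)\setminus W_t$ are outside $X'$ and have all their edges in $H_t$. So however $U$ is extended to $G'$, the components of $\gamma_t(U)$ are components of the whole cut, viewed in $G$. This gives the following \emph{exchange property}. If the restriction of a valid set to $H_t$ is replaced by another set of the same type, then validity and the rank of the cut are preserved, and the cost changes by the change in $\cost(\gamma_t)$.

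We compute tables $\mathcal T_t$ of subsets of $V(H_t)$ from the leaves up. A \emph{combination} at $t$ is a set $U\subseteq V(H_t)$ such that $U\cap B_t\in\mathcal L_t$, $r(\delta_t(U))\le k$, and $U\cap V(H_s)\in\mathcal T_s$ for every child $s$. Among the combinations of each type we select the one that minimizes $\cost(\gamma_t(U))$. Ties are broken by the lexicographic order of indicator vectors, for a fixed order of $V(G')$. The selected set enters $\mathcal T_t$ if it is $W_t$-anchored. Otherwise its type gets no entry.

\begin{lemma}\label{lem:comb}
There are $2^{O(k)}$ combinations at $t$. Given the tables of the children, they can be listed in time $2^{O(k)}\|H_t\|$.
\end{lemma}

\begin{proof}
Fix $L\in\mathcal L_t$. If $W_s$ lies on one side of $L$, then the only anchored set in $H_s$ that agrees with $L$ puts all of $H_s$ on that side, and there is nothing to choose. Every other child $s$ contributes a boundary vertex in $V(H_s)\setminus W_s$. So we may discard $L$ if there are more than $p$ such children. We choose entries for these children one at a time, discarding a partial choice as soon as its cut edges have rank more than $k$. It suffices to show that only $2^{O(k)}$ partial choices survive at each stage.

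Take the union of the graphs $H_s$ treated so far, and identify its vertices that lie in the larger of $L$ and $B_t\setminus L$. Let $W^*$ be the set of vertices of this graph that come from $B_t$; it has size $O(k)$. A surviving choice defines a $W^*$-anchored set of order at most $p$. By Theorem~\ref{thm:count}, its rooted part takes $2^{O(k)}$ values. This rooted part tells us which vertices outside $B_t$ are joined to $B_t$ by paths of cut edges and, as $L$ is known, on which side they lie. So it determines $\rho_s$ for every treated child $s$. The ranks $r(\gamma_s)$ are at most $p$ numbers with sum at most $k$, which leaves at most $2^{p+k}$ possibilities for them. Finally, a table has at most one entry of each type. \qed
\end{proof}

Thus all tables can be computed in time $2^{O(k)}(n+m)\log n$. Every entry at the root is a valid set whose cut has rank at most $k$.

\begin{proof}[of Theorem~\ref{thm:main}]
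If $\opt(G)>k$, the root table is empty by Lemma~\ref{lem:equiv}. Suppose that $\opt(G)\le k$. Order the valid sets whose cut has rank at most $k$ by cost, then by rank, and then lexicographically. Let $U^*$ be the first one.

Assume that $W$ meets every island of $U^*$. By the tie-breaking rule, $U^*$ avoids the components of $G'$ disjoint from $W$, and it is $W$-anchored in the root graph. We show by induction that $U^*\cap V(H_t)\in\mathcal T_t$ for every $t$. This set is a combination, by the induction hypothesis and the last paragraph of Section~\ref{sec:decomp}. It is the one selected for its type, since otherwise the exchange property would give a set preceding $U^*$. It is $W_t$-anchored, so it enters the table. Hence a cheapest entry at the root is optimal, and by Lemma~\ref{lem:equiv} a spanning forest of its cut is a cheapest solution with at most $k$ edges.

(i) If the cost is monotone, then $U^*$ has no islands by Lemma~\ref{lem:island}, and we take $W=X'$. With $c(S)=|S|-1$, this also tests whether $\opt(G)\le k$ and computes $\opt(G)$ if so.

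(ii) In general, Lemma~\ref{lem:island} shows that $U^*$ has at most $2(k-\opt(G))$ islands. We try all ways of adding at most that many vertices to $X'$, and return the cheapest solution found. Each resulting set $W$ has at most $6k$ vertices.

(iii) We may assume $k=\opt(G)\ge1$. Take $W=X'$ and $c=0$, and delete the components of $G$ that avoid $X$; they are bipartite, so no minimum solution uses them. Call a valid set \emph{minimum} if its cut has rank $k$. By Lemma~\ref{lem:island}, minimum sets are anchored. Call a type at $t$ \emph{useful} if it is the type of the restriction of a minimum set. By the exchange property, \emph{every} set of a useful type is such a restriction. It is therefore anchored, its cut has rank at most $k$, its trace on $B_t$ is in $\mathcal L_t$, and its types at the children are useful. By induction, every useful type has an entry.

Let $\spf(F)$ be the number of spanning forests of $G[F]$. It is multiplicative over components and can be computed by the matrix-tree theorem. With the entry of type $\sigma$ we store
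\[
\mu_t(\sigma)=\sum_U\ \spf\Bigl(\gamma_t(U)\setminus\bigcup_s\gamma_s(U_s)\Bigr)\prod_s\mu_s(\text{type of }U_s).
\]
Here $U$ ranges over the combinations of type $\sigma$, $s$ ranges over the children of $t$, and $U_s=U\cap V(H_s)$. We claim that for useful $\sigma$, the number $\mu_t(\sigma)$ is the sum of $\spf(\gamma_t(U'))$ over all sets $U'\subseteq V(H_t)$ of type $\sigma$.

Group these sets by their trace on $B_t$ and their types at the children. Each group contains exactly one combination. The trace and the types at the children determine both the type at $t$ and the first factor in the sum. So within a group, the restrictions to the children range independently over all sets of the given types. The claim follows by induction.

At the root all stored types are useful. Summing $\mu_t(\sigma)\,\spf(\rho)$ over them, where $\rho$ is the rooted part recorded in $\sigma$, counts the pairs of a minimum set and a spanning forest of its cut. By Lemma~\ref{lem:equiv}, each solution with $k$ edges is counted $2^\kappa$ times, where $\kappa\le2k$ is the number of components of $G$. We divide by $2^\kappa$. All numbers have $O(k\log n)$ bits, so the arithmetic takes $k^{O(1)}$ word operations per step. \qed
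\end{proof}

\section{Hardness with forbidden edges}\label{sec:hard}

A forbidden edge can still be collapsed by contracting a path between its ends. This makes islands useful, and choosing them is hard.

\begin{proof}[of Theorem~\ref{thm:hard}]
We reduce from the W[1]-hard problem \textsc{Multicolored Clique} \cite{FHRV}. Given a graph $J$ whose vertices are partitioned into independent sets $V_1,\dots,V_q$ with $q\ge3$, it asks for a clique of size $q$. The graph $G$ has the vertices of $J$, a vertex $o$, and vertices $a_{ij},b_{ij}$ for all $i<j$. Its forbidden edges are the edges $a_{ij}b_{ij}$, and edges from $o$ to all the other vertices listed so far. For each edge $e=uv$ of $J$ between $V_i$ and $V_j$, we add a vertex $x_e$ with permitted edges to $a_{ij},b_{ij},u,v$. Let $k=3\binom q2+q-1$.

Suppose that $J$ has a clique of size $q$. The edges incident to the vertices $x_e$, for $e$ in the clique, form a connected graph on $k+1$ vertices. Contracting a spanning tree of it yields a bipartite graph, one class of which consists of $o$ and the remaining vertices $x_e$.

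Conversely, let $F$ be a solution with at most $k$ edges, all permitted. Lift a proper coloring of $G/F$ to $G$ so that $o$ has color $1$. No edge of $F$ is incident to $o$, so all neighbors of $o$ have color $2$. Then $a_{ij}$ and $b_{ij}$ are in the same witness set, and $F$ contains an edge $a_{ij}x_e$. Choose one such $e$ for each pair $i<j$, and let $E_0$ be the set of chosen edges. For $e\in E_0$, all four edges at $x_e$ are monochromatic and so lie inside a witness set. Together these edges have rank $3\binom q2+r_J(E_0)$, where $r_J$ is the rank in $J$. Hence $r_J(E_0)\le q-1$.

Identifying each $V_i$ to a point induces a linear map on incidence vectors over $\mathrm{GF}(2)$. It sends $E_0$ onto the edge set of $K_q$, which has rank $q-1$. It is therefore injective on the span of $E_0$. So for any three classes, the three chosen edges between them sum to zero, that is, they form a triangle. Consequently all chosen edges incident to $V_i$ share their end in $V_i$, and $E_0$ is the edge set of a clique. \qed
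\end{proof}

\section{Concluding remarks}\label{sec:concl}

Monotone costs and the counting of minimum solutions can be handled with the same single-exponential dependence on $k$ that the decision problem requires. Our constant in the exponent is very large, however. Most of it comes from the proof of Theorem~\ref{thm:count}. That proof is not executed by the algorithm, so a sharper count would improve the bound at once. Can \textsc{Bipartite Contraction} be solved with a base comparable to the $2^k$ of \textsc{Edge Bipartization} \cite{GGHNW}?

We have also not removed the factor $\log n$, which is the depth of the decomposition. Finally, Theorem~\ref{thm:hard} indicates that the exponent of $n$ in Theorem~\ref{thm:main}(ii) has to grow with $k-\opt(G)$, but it does not determine how fast.

\end{document}
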